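\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*}
\title{\bf Good slopes, direction theorems,\\ and gaps for arbitrary moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
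Let $S$ be a set of $n$ points of $\Z_n^2$. A primitive linear form,
taken up to a unit factor, is a good direction of $S$ if it maps $S$
bijectively onto $\Z_n$, and $m$ is a good slope if $Y+mX$ is a good
direction. Let $n$ have $k$ distinct prime divisors, the largest being
$q$. For every $n\ge2$, we prove that the number of good directions is
either $n$ or at most $n(1-1/q)$. This is sharp for every composite
$n$. For every odd $n$ with $k\ge2$, we prove an analogue of the
theorem of R\'edei and Megyesi: if more than $(1-2^{-k})\varphi(n)$
units are good slopes, then $S$ is built from lines at every prime
divisor of $n$. This threshold is sharp for every such $n$. It follows
that a permutation of $\Z_n$ with fewer than $\varphi(n)$ good slopes
has at most $\varphi(n)(q-2)/(q-1)$ of them whenever $q>2^k$. This
answers a question of Bhunia for almost all odd moduli, including all
those with two prime divisors. For $n=105$, the same bound holds for
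permutations but fails for arbitrary sets.
\end{abstract}

\section{Introduction}

Let $n\ge2$, and write $\Z_n=\Z/n\Z$. Throughout, $k$ is the number of
distinct prime divisors of $n$, and $q$ is the largest of them. An
\emph{$n$-set} is a set of $n$ points of $\Z_n^2$. A \emph{direction}
is a surjective linear form $aX+bY$ on $\Z_n^2$, taken up to a unit
factor. It is \emph{good} for an $n$-set $S$ if it is injective on $S$.
We write $N(S)$ for the number of good directions, and we call
$m\in\Z_n$ a \emph{good slope} if $Y+mX$ is good. If $S$ is the graph
of a permutation $f$, the good slopes form the set $D_n(f)$ of those
$m$ for which $f(x)+mx$ is again a permutation.

For an odd prime $p$, the theorem of R\'edei and Megyesi says that a
$p$-set with more than $(p-1)/2$ good directions is a line
\cite{Redei}; see also \cite{Somlai}. Its extension to finite fields
is due to Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi \cite{BBBSS}
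and to Ball \cite{Ball}. The corresponding problem over rings arises in
a construction of quantum Latin squares by Ball and Simoens \cite{BS}.
It is also a tiling problem, since a direction is good exactly when $S$
tiles $\Z_n^2$ by the translations in its kernel. For tiles of
$\Z_n^2$ when $n$ is a product of two distinct primes, see \cite{FKS}.

Bhunia studied the problem over $\Z_n$ in two papers. The first
\cite{Extremal} shows that $|D_n(f)|\le\varphi(n)$, and calls $f$
\emph{extremal} if equality holds. The second \cite{Gaps} classifies
the permutations with more than $\varphi(n)/2$ good slopes when $n$ is
an odd prime power. Both papers ask whether, for odd $n$, every
non-extremal permutation satisfies
\begin{equation}\label{eq:gap}
|D_n(f)|\le G(n)=\varphi(n)\,\frac{q-2}{q-1};
\end{equation}
see \cite[Question~11.2]{Extremal} and \cite[Question~10.2]{Gaps}. They
prove this for prime powers, for products of two primes, for $n=9q$,
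for $n=pq^e$ with $q\ge2p-1$, and for $n=mq$ with $q>m$ and
$\varphi(m)\le(q-1)/2$. The first moduli left open are $105$, $135$,
$165$ and $175$.

In this paper, we prove two sharp theorems with no restriction on the
number of prime divisors or on their exponents. The first counts all
directions. For every $n\ge2$, either $N(S)=n$ or $N(S)\le n(1-1/q)$.
This includes the even moduli, for which \eqref{eq:gap} can fail
\cite[Section~10]{Gaps}. The second is a direction theorem for odd $n$
with $k\ge2$. If more than $(1-2^{-k})\varphi(n)$ units are good
slopes, then they contain a large set defined by separate conditions
modulo the primes dividing $n$, and the corresponding fibres of $S$ are
built from lines. The dependence on $k$ is genuine. The threshold is
attained for every such $n$, and no fixed proportion below $1$ suffices
even for permutations.

The direction theorem gives \eqref{eq:gap} whenever $q>2^k$. This
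covers every odd modulus with two prime divisors, and almost all odd
moduli. We also prove \eqref{eq:gap} for $n=105$, where its analogue
for arbitrary sets is false. We do not settle \eqref{eq:gap} for the
other moduli with $q<2^k$, the smallest of which is $315$.

The reductions in \cite{Extremal,Gaps} pass through a congruence
preserved by $f$. With three primes, even an extremal permutation need
not preserve one (Example~\ref{ex:noorder}). We therefore use induction
on the set of good directions itself, fixing one prime component at a
time. The geometric input concerns two primes. As in
\cite[Section~9]{Gaps}, we apply the prime-power theory to fibres. The
new steps compare the fibres of different directions, by an integrality
argument, by barycentres, and by the connectivity of a graph of
perspectivities.

Section~\ref{sec:prelim} contains the notation and the known results
that we use. Section~\ref{sec:main} states the two theorems and derives
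their consequences. Section~\ref{sec:two} studies moduli with two prime
divisors. The theorems are proved in Sections~\ref{sec:gap}
and~\ref{sec:redei}. Section~\ref{sec:examples} gives the constructions
and treats $n=105$, and Section~\ref{sec:questions} lists what remains
open.

\section{Preliminaries}\label{sec:prelim}

Let $\PP_n$ be the set of directions over $\Z_n$, each represented by a
fixed form, and let $\G(S)\subseteq\PP_n$ be the set of good directions
of $S$. By the Chinese remainder theorem, $\PP_n$ is the product of the
sets $\PP_{p^e}$ with $p^e\,\|\,n$. Reduction modulo $p$ divides
$\PP_{p^e}$ into $p+1$ \emph{classes} of size $p^{e-1}$. On $\Z_{p^e}$,
we write $\nu$ for the $p$-adic valuation, with $\nu(0)=e$.

The first lemma is \cite[Theorem~3.1]{Extremal}, stated for sets and
with the same proof.

\begin{lemma}\label{lem:universal}
Let $S$ be an $n$-set, and let $p^e\,\|\,n$. Then, the image of $\G(S)$
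in $\PP_{p^e}$ misses a class. In particular, $N(S)\le n$.
\end{lemma}

\begin{proof}
After a linear change of coordinates, we may assume that $X$ is good.
The sum $\sigma=\sum_{x\in\Z_n}x^{p-1}$ is nonzero modulo $p^e$
\cite[Lemma~2.6]{Extremal}. It is the coefficient of $T^{p-1}$ in
$\sum_{(x,y)\in S}(y+Tx)^{p-1}-\sigma\in\Z_{p^e}[T]$. If every class
were met, this polynomial would have $p$ roots with invertible
differences, and it would be zero.
\end{proof}

A \emph{ball of level $j$} in $\Z_{p^e}^2$ is a coset of
$p^j\Z_{p^e}^2$, where $0\le j\le e$. The balls of level $e$ are the
points. If $c$ has level $j<e$, its \emph{children} are the $p^2$ balls
of level $j+1$ inside it. They form an affine plane over $\F_p$. A
direction $K$ maps $c$ onto a residue class $K(c)$ modulo $p^j$, and
$\xi\mapsto K(\xi)$ is a non-constant affine function on the children.
Its fibres form a parallel class of lines, which depends only on the
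class of $K$. We say that these lines \emph{belong} to that class.

A nonempty set $A\subseteq\Z_{p^e}^2$ is \emph{coherent} if every ball
$c$ of level less than $e$ that meets $A$ has exactly $p$ children that
meet $A$. It is a \emph{tower} if these children always form a line,
which we denote by $\ell_c(A)$. The graph of a congruence-preserving
map is coherent. It is a tower when all its digit maps, in the sense of
\cite{Gaps}, are affine.

\begin{lemma}\label{lem:coherent}
Let $A$ be coherent. A direction $K$ is good for $A$ if and only if, in
every ball, $K$ is injective on the children that meet $A$. In
particular, $\G(A)$ is a union of classes. If $K$ is good and the ball
$c$ meets $A$, then $A\cap c=\{u\in A:K(u)\in K(c)\}$.
\end{lemma}

\begin{proof}
If $c$ meets $A$, then $|A\cap c|=|K(c)|$. Hence, a good $K$ maps
$A\cap c$ onto $K(c)$. This gives the last assertion and the necessity
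of the condition. It is sufficient because two distinct points lie in
distinct children of some ball.
\end{proof}

\begin{lemma}\label{lem:flat}
All directions $X+hY$ with $h\in\Z_{p^e}$ are good for a $p^e$-set $A$
if and only if $\nu(y-y')>\nu(x-x')$ for all distinct
$(x,y),(x',y')\in A$. In this case, $A$ is a tower whose lines all
belong to the class of $Y$.
\end{lemma}

\begin{proof}
The equation $x-x'+h(y-y')=0$ has a solution $h$ exactly when
$\nu(y-y')\le\nu(x-x')$. If this never happens, then $A$ is the graph
of a map whose value modulo $p^{j+1}$ depends only on the argument
modulo $p^j$, for every $j<e$.
\end{proof}

The direction theorem for prime powers is the following. It is not
needed for Theorem~\ref{thm:gap}.

\begin{theorem}[\cite{Gaps,Redei}]\label{thm:primepower}
Let $p$ be an odd prime, and let $A$ be a $p^e$-set. Suppose that
$N(A)>\varphi(p^e)/2$ if $p\ge5$, and that $N(A)>2\varphi(p^e)/3$ if
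$p=3$. Then, $A$ is a tower.
\end{theorem}

\begin{proof}
There are good forms in two distinct classes. In these coordinates, $A$
is the graph of a permutation. By \cite[Theorem~3.1]{Gaps}, the graph
of a permutation that is not congruence-preserving has at most
$\varphi(p^e)/2$ good directions if $p\ge5$, and at most
$4\cdot3^{e-2}$ if $p=3$. Hence, $A$ is coherent. By
Lemma~\ref{lem:coherent}, each of its sets of $p$ children has more
than $(p-1)/2$ good directions, and it is a line by the theorem of
R\'edei and Megyesi.
\end{proof}

Let $n=n_1n_2$ with coprime $n_1,n_2\ge2$, and write points as
$(u,v)\in\Z_{n_1}^2\times\Z_{n_2}^2$. For $K\in\PP_{n_1}$, the
\emph{$K$-fibres} of $S$ are the sets $\{(u,v)\in S:K(u)=a\}$ with
$a\in\Z_{n_1}$. The direction $(K,L)$ is good if and only if
$(u,v)\mapsto L(v)$ maps every $K$-fibre bijectively onto $\Z_{n_2}$.
In this case, we identify each fibre with its set of second components,
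which is an $n_2$-set.

A set $\G\subseteq\PP_n$ is \emph{realisable} if it is the intersection
of the sets $\G(S)$ over a nonempty family of $n$-sets $S$. Its
\emph{slice} at $K\in\PP_{n_1}$ is $\{L\in\PP_{n_2}:(K,L)\in\G\}$.
Passing to fibres shows that every nonempty slice of a realisable set
is realisable.

\section{Rigidity for arbitrary moduli}\label{sec:main}

We now state the main results. The proofs of the two theorems are
completed in Sections~\ref{sec:gap} to~\ref{sec:examples}.

\begin{theorem}\label{thm:gap}
Let $n\ge2$, and let $S$ be an $n$-set. Then, either $N(S)=n$ or
$$
N(S)\le n\Bigl(1-\frac1q\Bigr).
$$
The second bound is attained for every composite $n$.
\end{theorem}

\begin{theorem}\label{thm:redei}
Let $n$ be odd with $k\ge2$, and let $S$ be an $n$-set. Suppose that
exactly $(1-\delta)\varphi(n)$ units are good slopes of $S$, where
$\delta<2^{-k}$. Then, there are sets $\Lambda_p\subseteq\F_p^\times$
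with $|\Lambda_p|\le\delta(p-1)$, one for each prime $p\mid n$, such
that the following hold for every unit $m$.
\begin{enumerate}
\item If $m\bmod p\notin\Lambda_p$ for every $p$, then $m$ is a good
slope.
\item If $m\bmod p\in\Lambda_p$ for exactly one $p$, then $m$ is not a
good slope.
\item Let $m$ be as in (i), let $p^e\,\|\,n$, and let $a\in\Z$. Then,
the points $(x,y)\in S$ with $y+mx\equiv a\pmod{n/p^e}$ reduce modulo
$p^e$ to a tower.
\end{enumerate}
For every such $n$, the conclusion fails for some $n$-set with
$\delta=2^{-k}$.
\end{theorem}

The restriction to units loses nothing for a permutation $f$. By
Lemma~\ref{lem:universal}, there is $a$ with
$D_n(f)+a\subseteq\Z_n^\times$, and $D_n(f)+a$ is the set of good
slopes of the graph of $f(x)-ax$. For this graph,
$\delta=1-|D_n(f)|/\varphi(n)$.

\begin{corollary}\label{cor:slopes}
Let $n$ be odd with $k\ge2$. The proportion of units that are not good
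slopes of an $n$-set is either $0$ or at least
$\min\{1/(q-1),2^{-k}\}$. In particular, if $q>2^k$, then every
non-extremal permutation $f$ of $\Z_n$ satisfies $|D_n(f)|\le G(n)$.
\end{corollary}

\begin{proof}
If $\delta$ is below this minimum, then every set $\Lambda_p$ in
Theorem~\ref{thm:redei} is empty, and every unit is good.
\end{proof}

The value $G(n)$ is attained for every odd composite $n$
\cite[Proposition~8.8]{Extremal}. The condition $q>2^k$ always holds
for $k=2$, and for $k=3$ it excludes only the moduli $3^a5^b7^c$. It
also holds for almost all $n$. Indeed, the sum of $2^k$ over $n\le x$
is $O(x\log x)$, so $2^k\le(\log x)^2$ with $O(x/\log x)$ exceptions.
Only $x^{1/2+o(1)}$ integers $n\le x$ have $q\le(\log x)^2$
\cite{Granville}.

\section{Moduli with two prime divisors}\label{sec:two}

In this section, $n=PR$, where $P=p^e$ and $R=r^{e'}$ for distinct
primes $p$ and $r$, and $S$ is an $n$-set with points
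$(u,v)\in\Z_P^2\times\Z_R^2$. We use $K$, $c$ and $\xi$ for directions,
balls and children over $\Z_P$, and $L$, $d$ and $\eta$ over $\Z_R$. A
subset of $S$ \emph{meets} $c$ if it has a point with $u\in c$, and
similarly for $d$.

We call $K$ \emph{straight} if $(u,v)\mapsto v$ maps every $K$-fibre
bijectively onto a tower. Its fibres are then called \emph{rows}, or
$K$-rows. Straight directions $L$ and their \emph{columns} are defined
symmetrically. For a straight $K$, Lemma~\ref{lem:coherent} shows that
$(K,L)$ is good exactly when no line of any $K$-row belongs to the
class of $L$.

\begin{lemma}\label{lem:cross}
If $K$ and $L$ are straight, then $(K,L)$ is good.
\end{lemma}

\begin{proof}
For $0\le i\le e$, $0\le j\le e'$, and residue classes $a$ modulo $p^i$
and $b$ modulo $r^j$, put
$$
\rho_{ij}(a,b)=p^{i-e}r^{j-e'}\,
\bigl|\{(u,v)\in S:K(u)\in a,\ L(v)\in b\}\bigr|.
$$
Then, $p^{e-i}\rho_{ij}(a,b)$ counts the pairs $(F,d)$ in which $F$ is
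a $K$-row with value in $a$, and $d$ is a ball of level $j$ that meets
$F$ and has $L(d)=b$. By symmetry, $r^{e'-j}\rho_{ij}(a,b)$ is also an
integer. Since $p\ne r$, the number $\rho_{ij}(a,b)$ is an integer.
Moreover, $L$ is constant or injective on each line of a row. Hence,
for $j\ge1$, we have $\rho_{ij}(a,b)\equiv\rho_{ij}(a,b')\pmod r$
whenever $b$ and $b'$ agree modulo $r^{j-1}$.

We show by induction on $i+j$ that $\rho_{ij}=1$. This is clear if
$i=0$ or $j=0$. Otherwise, fix $a$ and a class modulo $r^{j-1}$. The
$r$ corresponding numbers $\rho_{ij}(a,b)$ are nonnegative and
congruent modulo $r$, and their sum is $r$ because $\rho_{i,j-1}=1$.
Thus, either all of them are $1$, or one is $r$ and the others vanish.
By symmetry, $\rho_{ij}$ takes only the values $0$, $1$ and $p$. This
excludes the second case. Finally, $\rho_{ee'}=1$ says that $(K,L)$ is
good.
\end{proof}

Thus, every row and every column have exactly one common point. By
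Lemma~\ref{lem:coherent},
\begin{equation}\label{eq:meet}
\text{if a row and a column both meet a ball, then so does their common
point.}
\end{equation}
This applies to the balls of either plane.

From now on, assume that there are straight directions $L$ in two
distinct classes. Let $F$ be a row that meets $c\times d$, where $d$ is
not a point. For $\eta\in\ell_d(F)$, put
$w_F(\eta)=|F\cap(c\times\eta)|$. For every straight $L$,
Lemma~\ref{lem:coherent} and \eqref{eq:meet} give
\begin{equation}\label{eq:weight}
w_F(\eta)=\text{the number of $L$-columns that meet $c$ and have their
value in $L(\eta)$.}
\end{equation}
We say that $d$ is \emph{balanced over} $c$ if $w_F$ is constant. By
\eqref{eq:weight}, neither this property nor the constant depends on
$F$. A point of $S$ with $v\in d$ is \emph{$d$-stable} if all rows
through it have the same line in $d$.

\begin{lemma}\label{lem:centre}
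Let $F$ be a row that meets $c\times d$, where $d$ is not a point.
\begin{enumerate}
\item If $d$ is not balanced over $c$, then some child of $d$ lies on
$\ell_d(F')$ for every row $F'$ that meets $c\times d$.
\item Suppose that $F$ meets $c\times\eta$ for two children $\eta$ of
$d$. If $c$ is a point, or if $d$ is not balanced over $c$, then
$F\cap(c\times d)$ contains a $d$-stable point.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $W\subseteq\ell_d(F')$ be the set on which $w_{F'}$ is
largest. Since $0<|W|<r$, it has a barycentre $\zeta$ over $\F_r$,
which lies on $\ell_d(F')$. For a straight $L$, the set $L(W)$ does not
depend on $F'$, by \eqref{eq:weight}. Hence, neither does its
barycentre $L(\zeta)$. Two straight directions in distinct classes now
determine $\zeta$.

For (ii), suppose first that $c$ is a point. Then, $F$ has two points
with the same first component that lie over distinct children of $d$.
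Every row through one of them contains the other, so both are
$d$-stable. If $d$ is not balanced over $c$, choose a point of
$F\cap(c\times\eta)$ with $\eta\ne\zeta$. Every row through it has the
line joining $\eta$ and $\zeta$.
\end{proof}

The next result is the main step towards Theorem~\ref{thm:redei}.

\begin{proposition}\label{prop:same}
Suppose that the straight directions meet at least two classes of
$\PP_P$ and at least two classes of $\PP_R$. Then, the slice of $\G(S)$
at $K$ is the same for all straight $K$.
\end{proposition}

\begin{proof}
Otherwise, there are straight $K,K'$, a class $\beta$ of $\PP_R$ and a
ball $d$ such that $\ell_d(F)$ belongs to $\beta$ for some $K$-row $F$,
but for no $K'$-row. Call such $K$-rows \emph{special}. A special row
contains no $d$-stable point. Choose a smallest ball $c$ such that some
special row meets $c\times\eta$ for two children $\eta$ of $d$. By
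Lemma~\ref{lem:centre}(ii), $c$ is not a point and $d$ is balanced over
$c$. By minimality, for each child $\xi$ of $c$,
\begin{equation}\label{eq:minimal}
\text{a special row meets $\xi\times\eta$ for at most one child $\eta$
of $d$.}
\end{equation}
Hence, a special row that meets $c\times d$ meets $\xi\times d$ for at
least $r$ children $\xi$ of $c$. It meets at most $p$ children of $c$,
because $K$ is constant on it. Therefore, $r<p$.

For either of $K$ and $K'$, the function
$\eta\mapsto|S\cap(c\times\eta)|$ on the children of $d$ is a positive
multiple of the sum of the indicator functions of the lines
$\ell_d(F)$, where $F$ runs over the rows of that direction that meet
$c\times d$. Using $K'$, we see that this function has the same sum on
every line belonging to $\beta$. Using $K$, we conclude that these $r$
lines occur equally often as $\ell_d(F)$. In particular, each of them
occurs.

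We now use the notions of balance and stability with the two primes
exchanged. We claim that no point of $S\cap(c\times d)$ is $c$-stable.
Let $s$ be such a point, lying over the child $\eta$ of $d$. Choose a
special row $F$ that meets $c\times d$ with $\eta\notin\ell_d(F)$. Let
$L_1$ and $L_2$ be straight and in distinct classes, and let $E_i$ be
the $L_i$-column through $s$. By \eqref{eq:meet}, the point $E_i\cap F$
lies in $\xi_i\times\eta_i$ for children $\xi_i$ of $c$ and $\eta_i$ of
$d$. Since $L_i(\eta_i)=L_i(\eta)$ and $\eta_i\ne\eta$, we have
$\eta_1\ne\eta_2$. Thus, $\xi_1\ne\xi_2$ by \eqref{eq:minimal}. As
$K(\xi_1)=K(\xi_2)$ and $K$ is good for $E_1$, the child $\xi_2$ lies
on $\ell_c(E_2)$ but not on $\ell_c(E_1)$. This proves the claim.

Finally, we find a $c$-stable point in $c\times d$. Take two points
$s,s'\in c\times d$ of a special row that lie over distinct children of
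$c$. Let $E$ be a column through $s$, and let $F'$ be the row through
$s'$ of a straight direction outside the class of $K$. Then, $F'$ does
not meet the child of $c$ under $s$, and $E\cap F'$ lies in $c\times d$
by \eqref{eq:meet}. Hence, $E$ meets $\xi\times d$ for two children
$\xi$ of $c$. Let $d'\subseteq d$ be a smallest ball such that $E$
meets $\xi\times d'$ for two children $\xi$ of $c$. If $d'$ is not a
point, then $E$ meets exactly $r$ children of $d'$. By minimality, it
meets $\xi\times d'$ for at most $r<p$ children $\xi$, so $c$ is not
balanced over $d'$. In either case, Lemma~\ref{lem:centre}(ii) gives a
$c$-stable point in $c\times d'$, contrary to the claim.
\end{proof}

\section{The gap below the maximum}\label{sec:gap}

In this section, we prove Theorem~\ref{thm:gap}. We begin by comparing
two towers $A,A'\subseteq\Z_P^2$, where $P=p^e$. Let
$M\subseteq\G(A)\cap\G(A')$. Form the bipartite graph $\Gamma_M$ on the
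disjoint union of $A$ and $A'$, in which $u\in A$ and $u'\in A'$ are
adjacent if $K(u)=K(u')$ for some $K\in M$. Each $K\in M$ contributes a
perfect matching $\pi_K$.

Suppose that a ball $c$ meets both towers and that the lines
$\ell=\ell_c(A)$ and $\ell'=\ell_c(A')$ differ. Let $\Omega$ be the set
of points of $A$ in the children in $\ell\setminus\ell'$, and let
$\Omega'$ be the set of points of $A'$ in the children in
$\ell'\setminus\ell$. We call $\Omega\cup\Omega'$ the \emph{block} at
$c$.

\begin{lemma}\label{lem:blocks}
Let $p$ be odd. Suppose that $|M|>\varphi(P)/2$, or that $|M|>P/p$ and
all lines of $A$ and $A'$ belong to one class. Then, every block is a
connected component of $\Gamma_M$. Moreover, if $u\in A$ and $u'\in A'$
satisfy $K(u)=K(u')$ for some $K\in\G(A)\cap\G(A')$, then they are
adjacent or lie in a common block.
\end{lemma}

\begin{proof}
Consider the block at a ball $c$ of level $j$. Each $K\in M$ maps both
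$\Omega$ and $\Omega'$ onto $K(c)$ if $\ell$ and $\ell'$ are parallel,
and onto $K(c)\setminus K(\xi)$ if they meet in $\xi$. Hence, the block
is a union of components. For $u\in\Omega$ and $u'\in\Omega'$, the
difference $u-u'$ is $p^j$ times a primitive vector, so exactly $p^j$
directions satisfy $K(u)=K(u')$. Thus, every vertex of the block has at
least $|M|/p^j$ neighbours.

If $\ell$ and $\ell'$ meet, then $|M|>\varphi(P)/2$ and
$|\Omega|=|\Omega'|=\varphi(P)/p^j$. Each vertex is adjacent to more
than half of the other side, and the block is connected.

Let $\ell$ and $\ell'$ be parallel, so that $|\Omega|=P/p^j$. The
components meet $\Omega$ in the orbits of the group $H$ generated by
the permutations $\pi_{K'}^{-1}\pi_K$ of $\Omega$, with $K,K'\in M$.
Under either hypothesis, $|M|>P/p$, so every orbit has more than
$|\Omega|/p$ points. By Lemma~\ref{lem:coherent}, $H$ permutes the
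balls of each level that meet $\Omega$, and it induces affine
bijections between their lines. Let $i\ge j$ be the largest level at
which $H$ is transitive, and suppose that $i<e$. The stabiliser of a
ball of level $i$ is then intransitive on its line, so it fixes the
barycentre of an orbit. The $H$-orbit of this fixed child contains
exactly one child of each ball of level $i$ that meets $\Omega$. This
gives an invariant set of $|\Omega|/p$ points, a contradiction. Hence,
$H$ is transitive on $\Omega$, and the block is connected.

For the last assertion, the vertices are adjacent if $u=u'$. Otherwise,
they lie in distinct children $\xi$ and $\xi'$ of some ball $c$. Since
$K(\xi)=K(\xi')$ and $K$ is good for both towers, we have
$\xi\notin\ell_c(A')$ and $\xi'\notin\ell_c(A)$.
\end{proof}

\begin{lemma}\label{lem:plane}
Let $n=PR$ and $S$ be as in Section~\ref{sec:two}, with $p$ odd. Let
$V_p\subseteq\PP_P$ and $V_r\subseteq\PP_R$ each be the complement of a
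class. Suppose that $\G(S)$ contains $V_p\times\{L\}$ for some
$L\in V_r$, and $M\times V_r$ for some $M\subseteq V_p$ with $|M|>P/p$.
Then, $\G(S)$ contains $V_p\times V_r$.
\end{lemma}

\begin{proof}
Choose coordinates on $\Z_R^2$ such that $L=X$ and
$V_r=\{X+hY:h\in\Z_R\}$. Let $(u,v)$ and $(u',v')$ be distinct points
of $S$ with $K_0(u)=K_0(u')$, where $K_0\in V_p$. They lie in distinct
$L$-fibres $A$ and $A'$. Let $j<e'$ be the valuation of $X(v)-X(v')$.
By Lemma~\ref{lem:flat}, $A$ and $A'$ are towers whose lines belong to
the class omitted by $V_p$. By Lemma~\ref{lem:blocks}, the two points
are connected in $\Gamma_M$. Adjacent vertices lie in a common
$K$-fibre with $K\in M$. By Lemma~\ref{lem:flat}, the $Y$-coordinates
of their second components agree modulo $r^{j+1}$. Hence,
$Y(v)\equiv Y(v')\pmod{r^{j+1}}$, and every form $X+hY$ separates $v$
from $v'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
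Let $\G\subseteq\PP_n$ be realisable with $|\G|>n(1-1/q)$. By
Lemma~\ref{lem:universal}, $\G\subseteq V=\prod_{p\mid n}V_p$, where
each $V_p$ is the complement of a class and $|V|=n$. We prove that
$\G=V$ by induction on $n$. This is trivial if $n$ is prime.

Let $n=p^e$ with $e\ge2$. We use the passage to $\Z_{p^{e-1}}$ from
\cite[Section~5]{Gaps}. Some class contains more than
$\varphi(p^{e-1})$ elements of $\G$. We may assume that one of them is
$X$, so that the class consists of the forms $X+phY$. For a set $A$ in
the family realising $\G$ and $0\le z<p$, put
$$
A_z=\{(t,\,y\bmod p^{e-1}):(z+pt,y)\in A\}\subseteq\Z_{p^{e-1}}^2.
$$
Then, $X+phY$ is good for $A$ if and only if $X+hY$ is good for every
$A_z$. By induction, the directions that are good for all the sets
$A_z$ form the complement of a class. They include more than
$\varphi(p^{e-1})$ of the forms $X+hY$, and hence all of them. Thus,
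every $X+phY$ is good for $A$. It follows that
$\nu(y-y')\ge\nu(x-x')$ for all $(x,y),(x',y')\in A$, so $A$ is
coherent. By Lemma~\ref{lem:coherent}, $\G$ is a union of classes, and
$\G=V$.

Now let $k\ge2$. Call the slice at $K\in V_p$ \emph{full} if it is the
whole product of the other factors of $V$. By induction, a slice that
is not full misses a proportion at least $1/q$ of this product, and at
least $1/(q-1)$ if $p=q$. Since $\G$ misses a proportion less than
$1/q$ of $V$, the slice is full for more than $|V_q|/q$ elements of
$V_q$. For any other prime $r\mid n$, it is full for at least one
element of $V_r$. Fix such an $r$, and fix arbitrary components in
$V_p$ at all primes $p\ne q,r$. Lemma~\ref{lem:plane}, with $q$ in the
role of $p$, applies to every set in a family realising the resulting
slice. Hence, this slice is $V_q\times V_r$, and $\G=V$. Sharpness is
shown in Example~\ref{ex:gap}.
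\end{proof}

\section{The direction theorem for odd moduli}\label{sec:redei}

We need one more result for two primes. It compensates for the weaker
threshold at the prime $3$ in Theorem~\ref{thm:primepower}.

\begin{lemma}\label{lem:closure}
Let $n=PR$ and $S$ be as in Section~\ref{sec:two}, with $p$ odd, and
suppose that the straight directions meet two classes of $\PP_R$. Let
$M\subseteq\PP_P$ be a set of more than $\varphi(P)/2$ straight
directions, and let $M\times\{L_0\}\subseteq\G(S)$. Then, $(K_0,L_0)$
is good for every $K_0$ whose class meets $M$.
\end{lemma}

\begin{proof}
Fix a straight $L$. By Lemmas~\ref{lem:cross} and~\ref{lem:coherent},
$K_0$ and all elements of $M$ are good for every $L$-column. Consider
the graph $\Gamma_M$ of two distinct $L$-columns, and let $j$ be the
valuation of the difference of their values. Adjacent vertices lie in a
row, for which $L$ is good. Hence, they lie over distinct children of
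one ball of level $j$ in $\Z_R^2$. In particular,
\begin{equation}\label{eq:component}
\text{every connected component lies over a single ball of level $j$ in
$\Z_R^2$.}
\end{equation}

Suppose that $(K_0,L_0)$ takes the same value at distinct points $s$
and $s'$. They lie in distinct $L$-columns $E$ and $E'$, and by
Lemma~\ref{lem:blocks} in one component $C$ of their graph. Let $d$, of
level $j$, be the ball given by \eqref{eq:component}. For $t\in C$, let
$\eta(t)$ be the child of $d$ under $t$. Then, $L_0$ takes the same
value at $\eta(s)$ and $\eta(s')$. It takes distinct values at
$\eta(t)$ and $\eta(t')$ if $t$ and $t'$ are adjacent, because
$M\times\{L_0\}\subseteq\G(S)$. Thus, $s$ and $s'$ are not adjacent,
and $C$ is the block at some ball $c$.

Call the nonempty intersections of $C$ with the children of $c$ its
\emph{parts}. The matchings $\pi_K$ pair whole parts. A part is
\emph{variable} if the map $\eta$ is not constant on it. If $K\in M$
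lies in the class of $K_0$, then $\pi_K$ pairs the parts of $s$ and
$s'$. The values of $L_0$ show that both of these parts are variable.

Let $\Pi$ be a variable part, say the part of $E$ in the child $\xi$.
We claim that $d$ is not balanced over $\xi$. The column $E'$ does not
meet $\xi$. If $d$ were balanced over $\xi$, then \eqref{eq:weight}
would give an $L$-column $E''$ that does not meet $\xi$ and whose value
is congruent to that of $E$ modulo $r^{j+1}$. Then, $\Pi$ would lie in
the block of $E$ and $E''$ at the smallest ball that contains $\xi$ and
meets $E''$. By \eqref{eq:component}, $\eta$ would be constant on
$\Pi$. This proves the claim.

By Lemma~\ref{lem:centre}(i), there is a child $\zeta(\Pi)$ of $d$ that
lies on the line joining $\eta(t)$ and $\eta(t')$ whenever $t\in\Pi$
and $t'$ is adjacent to $t$. The function $L(\eta(t))$ has one value
$b$ on $C\cap E$ and another value $b'$ on $C\cap E'$. Hence, this line
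determines $\eta(t)$ and $\eta(t')$. For a fixed matching $\pi_K$, the
lines obtained from $\Pi$ are therefore not all equal, and $\zeta(\Pi)$
is their only common point. It follows that two paired variable parts
have the same point $\zeta(\Pi)$.

Let $\zeta$ be this point for the parts of $s$ and $s'$. Then,
$L(\zeta)\notin\{b,b'\}$, since otherwise $\eta$ would equal $\zeta$ on
one of these parts. If $\Pi$ is variable with $\zeta(\Pi)=\zeta$, and
$t'$ is adjacent to $t\in\Pi$, then $\eta(t')$ determines $\eta(t)$ by
projection from $\zeta$. Hence, every part paired with $\Pi$ is
variable, with the same point $\zeta$. As $C$ is connected, this holds
for all parts. The line joining $\zeta$ and $\eta(t)$ is then the same
at adjacent vertices, so it is constant on $C$. Thus, no part is
variable, a contradiction.
\end{proof}

For the rest of this section, $n$ is odd and $k\ge2$. For $p^e\,\|\,n$,
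put $U_p=\{Y+mX:m\in\Z_{p^e}^\times\}$, and let $U=\prod_pU_p$.
Densities are taken relative to these sets and their products. A
\emph{large box} is a product $T=\prod_pT_p$ in which every
$T_p\subseteq U_p$ is a union of more than $(p-1)/2$ classes.

\begin{lemma}\label{lem:box}
Let $\G\subseteq\PP_n$ be realisable, and let $T$ be maximal among the
large boxes contained in $\G$. Let $\delta$ and $\lambda_p$ be the
densities of $U\setminus\G$ and $U_p\setminus T_p$.
\begin{enumerate}
\item No element of $\G\cap U$ has exactly one component outside the
corresponding $T_p$.
\item We have $\delta\ge\min\{\lambda_p,2^{1-k}\}$ for every $p\mid n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an element of $\G\cap U$ has its component $L$ at $r$
outside $T_r$, and all other components inside. Let $p\ne r$, and fix
its components at the remaining primes. The resulting slice contains
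$T_p\times T_r$. By Theorem~\ref{thm:primepower}, all elements of $T_p$
and $T_r$ are straight for every set in a family realising this slice.
By Proposition~\ref{prop:same} and Lemma~\ref{lem:coherent}, we stay in
$\G$ if we replace the component at $p$ by any element of $T_p$, and
$L$ by any direction in its class. Doing this for each $p\ne r$ in turn
shows that the class of $L$ can be added to $T_r$. This contradicts
maximality and proves (i).

By (i), $\delta\ge\sum_p\lambda_p\prod_{r\ne p}(1-\lambda_r)$. Fix one
of the numbers $\lambda_p$. The right-hand side is affine in each of
the other variables, so its minimum over $[0,1/2]^{k-1}$ is attained at
a vertex. At a vertex with $i$ coordinates equal to $1/2$, its value is
$2^{-i}\bigl(\lambda_p+i(1-\lambda_p)\bigr)$. This is $\lambda_p$ for
$i=0$, and at least $2^{1-k}$ for $1\le i\le k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:redei}]
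We show by induction on $k$ that a realisable set $\G$ contains a large
box whenever $U\setminus\G$ has density $\delta<2^{-k}$.

Let $k=2$, and write $n=PR$ with $r\ge5$. Let $M$ be the set of
$K\in U_p$ whose slice contains more than half of $U_r$. Its density is
at least $1-2\delta>1/2$. The set of $L\in U_r$ whose slice contains
more than two thirds of $U_p$ has density at least $1-3\delta>1/4$.
Each of these two sets meets at least two classes. By
Theorem~\ref{thm:primepower}, their elements are straight for every set
in the family realising $\G$. By Proposition~\ref{prop:same}, all
$K\in M$ have the same slice, which is a union of classes. Let $T_r$ be
its intersection with $U_r$, and let $T_p$ be the union of the classes
that meet $M$. By Lemma~\ref{lem:closure}, the large box
$T_p\times T_r$ lies in $\G$.

Let $k\ge3$. For $p\mid n$, let $M_p$ be the set of $K\in U_p$ whose
slice misses a proportion less than $2^{1-k}$ of $\prod_{r\ne p}U_r$.
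Its density exceeds $1/2$. By induction, the slice at $K\in M_p$
contains a maximal large box $T^K=\prod_{r\ne p}T^K_r$. By
Lemma~\ref{lem:box}(ii), every $T^K_r$ has density greater than $3/4$.

Fix a prime $p\ge5$ dividing $n$. We claim that $T^K$ is the same for
all $K\in M_p$. Let $K,K'\in M_p$, let $l\ne p$ be a prime divisor of
$n$, and choose a third prime divisor $r$. By the density bounds, there
is $L\in M_r\cap T^K_r\cap T^{K'}_r$. Choose a tuple $W$ of directions,
one for each prime different from $p$ and $r$, whose components lie in
the corresponding factors of both $T^K$ and $T^L$. Then,
$(K,L,W)\in\G$, and Lemma~\ref{lem:box}(i) in the slice at $L$ gives
$K\in T^L_p$. By the same lemma, each of $T^K_l$ and $T^L_l$ is the set
of elements of $U_l$ that can replace the component of $(K,L,W)$ at $l$
without leaving $\G$. Thus, $T^K_l=T^L_l$. In the same way,
$T^{K'}_l=T^L_l$, which proves the claim.

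Let $T'$ be this common box. The slice at every element of $T'$
contains $M_p$. By Theorem~\ref{thm:primepower} and
Lemma~\ref{lem:coherent}, it contains the union $T_p$ of the classes
that meet $M_p$. Hence, $T_p\times T'$ is a large box in $\G$, and the
induction is complete.

Now take a maximal large box $T$ in $\G(S)$, and let $\Lambda_p$ be the
set of residues modulo $p$ of the slopes in $U_p\setminus T_p$. Since
$\delta<2^{1-k}$, Lemma~\ref{lem:box}(ii) gives
$|\Lambda_p|\le\delta(p-1)$. Part (i) says that $T\subseteq\G(S)$, part
(ii) is Lemma~\ref{lem:box}(i), and part (iii) follows from
Theorem~\ref{thm:primepower}. Sharpness is shown in
Example~\ref{ex:cycle}.
\end{proof}

\section{Constructions and the modulus \texorpdfstring{$105$}{105}}
\label{sec:examples}

We first show that both theorems are sharp.

\begin{example}\label{ex:gap}
Let $n$ be composite, let $H=(n/q)\Z_n$, and let $S$ consist of the
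points $(x,x)$ with $x\in H$ and $(x,0)$ with $x\notin H$. Suppose that
$aX+bY$ is good. Then, $q\nmid a$, since otherwise the form has the
same value at $(x,0)$ and $(x+n/q,0)$ for $x\notin H$. No other prime
divisor of $n$ divides $a$, since it would divide all values of the
form on $S$. Hence, we may take $a=1$. The form $X+bY$ is good exactly
when $b\not\equiv-1\pmod q$. Thus, $N(S)=n(1-1/q)$.
\end{example}

The next example arranges copies of Megyesi's construction (see
\cite[Section~4]{BS}) in a cycle, so that each prime controls the next
one. We number the prime divisors $p_1,\dots,p_k$, with indices modulo
$k$, and write $t_i$ for the component of $t\in\Z_n$ at $p_i$.

\begin{example}\label{ex:cycle}
Let $n$ be odd with $k\ge2$. For $t\in\Z_n$, let $s(t)$ be the point
whose component at $p_i$ is
$$
\begin{cases}
(t_i,0)&\text{if $t$ is a nonzero square modulo $p_{i-1}$},\\
(0,t_i)&\text{otherwise}.
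\end{cases}
$$
Let $m$ be a unit. The value of $Y+mX$ at $s(t)$ has the component
$m_it_i$ or $t_i$ at $p_i$. Suppose that $m$ is a square modulo some
$p_i$. Then, the value shows whether $t$ is a nonzero square modulo
$p_i$. This determines $t_{i+1}$, then $t_{i+2}$, and eventually all of
$t$. Hence, the points $s(t)$ form an $n$-set, and $m$ is a good slope.
If $m$ is a non-square modulo every $p_i$, then the form has the same
value at $s(1)=(1,0)$ and $s(m)=(0,m)$. Thus, $\delta=2^{-k}$. Since a
set $\Lambda_p$ of size at most $2^{-k}(p-1)$ cannot contain all
non-squares, Theorem~\ref{thm:redei}(i) fails.
\end{example}

Even for permutations, $2^{-k}$ cannot be replaced by a positive
constant. We write $[\,\cdot\,]$ for the indicator of a statement.

\begin{example}\label{ex:perm}
Let $n$ be the product of the first $k\ge2$ odd primes, and let $S$ be
the graph of the map $g$ with $g(x)_i=[x_{i-1}=0]$. If some $h_i$
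vanishes, then $x+hg(x)$ determines $x_i,x_{i+1},\dots$ in turn, so
$X+hY$ is good. If $h$ is a unit, then $x=0$ and $x=h$ give the same
value. A direction with a component equal to $Y$ is not good.

Let $\varepsilon_1=0$ and $\varepsilon_i=1$ for $2\le i\le k$. In the
coordinates $X+\varepsilon Y$ and $X+(1-\varepsilon)Y$, the set $S$ is
the graph of a permutation $f$. Its good slopes correspond to the
non-units $h$ for which $h-\varepsilon$ is a unit. Hence,
$$
1-\frac{|D_n(f)|}{\varphi(n)}=\prod_{i=2}^k\frac{p_i-2}{p_i-1},
$$
which tends to $0$ as $k$ grows. However, $\G(S)$ contains no product
with at least two directions at every prime, since such a product
contains a form $X+hY$ with $h$ a unit or a direction with a component
$Y$.
\end{example}

The following example adapts the three-party process without causal
order described by Baumeler and Wolf \cite{BW}.

\begin{example}\label{ex:noorder}
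Let $n=105$, and put $g(x)_i=[x_{i+1}=0\text{ and }x_{i+2}\ne0]$. At
most one component of $g(x)$ is nonzero. Suppose that
$x+hg(x)=x'+hg(x')$ with $x\ne x'$. Wherever $x$ and $x'$ differ, so do
$g(x)$ and $g(x')$. This cannot happen in three components. It cannot
happen if $x$ and $x'$ differ in just one component, since $g(x)_i$
does not depend on $x_i$. If they agree only at $i$, then the component
$i+1$ of $g$ vanishes at both when $x_i=0$, and the component $i+2$
vanishes at both when $x_i\ne0$. This is a contradiction. Hence,
$x+g(x)$ is an extremal permutation. It preserves congruences modulo no
divisor strictly between $1$ and $105$, because each component of $g$
depends on both of the others.
\end{example}

For $n=105$, Example~\ref{ex:cycle} has $42$ good slopes among the $48$
units, whereas $G(105)=40$. A proof of \eqref{eq:gap} for this modulus
must therefore use that the set is a graph.

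\begin{proposition}\label{prop:105}
Every non-extremal permutation of $\Z_{105}$ has at most $40$ good
slopes. Consequently, \eqref{eq:gap} holds for every odd composite
$n<315$.
\end{proposition}

\begin{proof}
Suppose otherwise. As in Section~\ref{sec:main}, we obtain a $105$-set
$S$ for which $X$ is good and $1\le|U\setminus\G(S)|\le7$. Call the
slice at $K\in U_p$ \emph{full} if it contains the product of the other
two factors of $U$. By Corollary~\ref{cor:slopes}, a slice that is not
full misses at least $4$ elements of this product if $p=3$, and at
least $2$ if $p=5$ or $p=7$. Hence, the slice is full at some
$K_3\in U_3$, at some $K_5\in U_5$, and at all elements of a set
$M\subseteq U_7$ of size $3$.

Let $S'$ be a $K_3$-fibre, viewed as a $35$-set with $P=5$ and $R=7$.
Since $X$ is injective on $S$, it takes each value at most three times
on $S'$. Each $K\in U_5$ is straight, and its rows are horizontal or
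vertical lines of $\F_7^2$. Suppose that one of them is the vertical
line $X=a$. The first components of its seven points lie on a line of
$\F_5^2$, so some $u$ occurs $i$ times, where $2\le i\le3$. The four
rows through $u$ with $K\in U_5$ contain these $i$ points. Hence, they
all lie over the line $X=a$, and they are otherwise disjoint. This
gives at least $i+4(7-i)\ge19$ points of $S'$ with $X\equiv a\pmod7$,
whereas there are at most $15$.

Thus, all these rows are horizontal, and
$U_5\times\{X\}\subseteq\G(S')$. Therefore, $X\in\PP_7$ is straight.
None of its columns is vertical, since $X$ would take a value five
times on $S'$. By Proposition~\ref{prop:same}, no column is vertical.
With $V_p=U_p\cup\{X\}$, we have shown that
$\{K_3\}\times V_5\times V_7\subseteq\G(S)$.

Applying Proposition~\ref{prop:same} in the slices at $K_5$ and at the
elements of $M$, we see that $\G(S)$ contains
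$U_3\times\{K_5\}\times V_7$ and $U_3\times V_5\times M$. Now
Lemma~\ref{lem:plane}, with $p=7$ and $r=5$, shows that the slice at
every element of $U_3$ is full. This is a contradiction. The last
assertion follows from Corollary~\ref{cor:slopes} and the prime-power
case \cite[Corollary~9.7]{Gaps}.
\end{proof}

\section{Remaining questions}\label{sec:questions}

Theorem~\ref{thm:gap} determines the gap in the number of good
directions for every composite modulus. For good slopes, a set of
moduli of density zero remains.

\begin{question}
Does \eqref{eq:gap} hold for all non-extremal permutations of $\Z_n$
when $n$ is odd and $q<2^k$?
\end{question}

The first open case is $n=315$. By Corollary~\ref{cor:slopes} and
Example~\ref{ex:cycle}, the corresponding statement for the unit slopes
of arbitrary $n$-sets, with $k\ge2$, is true exactly when $q>2^k$.

\begin{question}
In Theorem~\ref{thm:redei}, can a unit $m$ be a good slope if
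$m\bmod p\in\Lambda_p$ for two or more primes $p$?
\end{question}

A negative answer would show that the number of good unit slopes above
the threshold is always
$\varphi(n)\prod_{p\mid n}\bigl(1-|\Lambda_p|/(p-1)\bigr)$.

\end{document}
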